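\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bL}{\breve{\Lambda}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\mult}{mult}

\begin{document}

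\title[Witt vector lattice schemes and Demazure resolutions]{Witt vector lattice schemes and smooth models of Demazure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be the ring of integers of a non-archimedean local field and let $W$ be the ring scheme of $\O$-Witt vectors. We show that the graded subgroup schemes of $W^{n}$ with suitable Hilbert function and strict action of the uniformizer are parametrized by an iterated bundle of Grassmannians over $\O$. Its generic fiber is a product of Grassmannians, and the perfection of its special fiber is a Demazure variety. This extends a theorem of Kreidl from Frobenius-twisted power series to Witt vectors, a case which he left open. For an arbitrary reductive group we show that every Demazure resolution is the perfection of the smooth orbit closure of a lattice scheme. Over a $p$-adic field and outside type $A$, this lattice scheme cannot in general be taken to be reduced.
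\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field with ring of integers $\O$, uniformizer $\pi$ and residue field $\F_{q}$ of characteristic $p$. If $K$ is unramified over $\Q_{p}$, we take $\pi=p$. Let $k$ be an algebraically closed field containing $\F_{q}$, and let $W$ be the ring scheme of $\O$-Witt vectors. The $k$-valued points of the affine Grassmannian of $\Gl_{n}$ are the $W(k)$-lattices in $W(k)[1/\pi]^{n}$. A lattice inside $W(k)^{n}$ is also the set of $k$-valued points of a subgroup scheme of $W^{n}$, whose ideal in $k[x_{i,j};\,1\leq i\leq n,\ j\geq 0]$ is homogeneous for the grading $\deg x_{i,j}=q^{j}$. So one can take limits of lattices in the multigraded Hilbert scheme of Haiman and Sturmfels \cite{HS}. These limits are in general non-reduced.

For a partition $\lambda=(\lambda_{1}\geq\dotsb\geq\lambda_{n}\geq 0)$ let $H(\lambda)$ be the subgroup scheme defined by $x_{i,j}=0$ for $j<\lambda_{i}$, and let $\D(\lambda)$ be the closure of its $\Sl_{n}(W(k))$-orbit in the Hilbert scheme. If $\O=\F_{p}[[z]]$, then $W_{k}$ is the ring scheme of Frobenius-twisted power series. In this case Kreidl \cite{K1} proved that $\D(\lambda)$ is an iterated bundle of Grassmannians, that it is universally homeomorphic to a Demazure resolution of the Schubert variety $\mathcal{S}(\lambda)$, and that its reduced members are those over the big cell. His motivation was the case $\O=\Z_{p}$, but his proof needs the ideals to be generated by additive polynomials, which fails for Witt vectors. In \cite{K2} he mapped the Witt vector varieties $\D(\lambda)$ to the $p$-adic affine Grassmannian, suggested that they might be Demazure resolutions, and worked out the smallest example.

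We prove this for every $K$, as part of a statement about a moduli problem over $\O$. For integers $r=(r_{1},\dotsc,r_{N})$ with $0\leq r_{j}\leq n$ put
\begin{equation}\label{eqHilb}
h_{r}(t)=\prod_{j=1}^{N}(1-t^{q^{j-1}})^{r_{j}}\cdot\prod_{j\geq 0}(1-t^{q^{j}})^{-n}.
\end{equation}
Let $\M(r)$ be the functor on $\O$-algebras of graded flat closed subgroup schemes of $W^{n}$ with Hilbert series $h_{r}$ on which $\pi$ acts \emph{strictly} (definition \ref{defStrict}). Let $\Sigma(r)$ be the Demazure variety of chains of lattices $L_{0}\supset\dotsb\supset L_{N}$, where $L_{0}$ is the standard lattice and $L_{j-1}/L_{j}$ is a vector space of dimension $r_{j}$. We write $\lambda'$ for the dual partition of $\lambda$, and $\lVert\lambda\rVert^{2}=\sum\lambda_{i}^{2}$.

\begin{thm}\label{thmA}
\begin{enumerate}
\item The functor $\M(r)$ is represented by an iterated bundle of Grassmannians $\Grass(r_{j},n)$ over $\O$. Its generic fiber is $\prod_{j}\Grass(r_{j},n)$.
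\item The perfection of the special fiber of $\M(r)$ is $\Sigma(r)$.
\item We have $\D(\lambda)=\M(\lambda')_{k}$ as schemes. A point of $\D(\lambda)$ over the Schubert cell of $\nu\leq\lambda$ is a group scheme of multiplicity $q^{(\lVert\lambda\rVert^{2}-\lVert\nu\rVert^{2})/2}$. In particular, it is reduced if and only if it lies over the big cell.
\item Strictness is automatic, for all $n$ and $r$, if and only if $K$ is unramified over $\Q_{p}$.
\end{enumerate}
\end{thm}

Thus for ordinary Witt vectors the orbit closure $\D(\lambda)$ is the whole Hilbert scheme of subgroups with its Hilbert function. Moreover $\Sigma(r)$, which in mixed characteristic is defined only as a perfect scheme, has a smooth model with a moduli interpretation, and this model lifts to a product of Grassmannians in characteristic zero.

It is natural to ask for the same statement for any reductive group. It holds if the lattice scheme whose orbit we take is allowed to be non-reduced, and in general only then. The terms used below are defined in section \ref{secGroups}, where $k=\bar{\F}_{q}$.

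\begin{thm}\label{thmB}
Let $G$ be a connected reductive group over $K$, and let $\Sigma$ be a Demazure variety for $G$ of any parahoric type. There are a representation of $G$, of dimension $n$ say, a sequence $r$, and a smooth closed subvariety $X\subset\M(r)_{k}$ such that $X$ is an iterated bundle of flag varieties and $X^{\perf}\simeq\Sigma$.

If $\Sigma$ is a Demazure resolution, then $X$ is the orbit closure of a single lattice scheme. If moreover $G$ is split and $\Sigma$ resolves a Schubert variety $\mathcal{S}(\lambda)$ in the affine Grassmannian, then $X$ can be chosen so that the multiplicity is minimal exactly over the big cell.
\end{thm}

\begin{thm}\label{thmC}
Assume that $K$ has characteristic zero. Let $G$ be split simple and not of type $A$, and let $\Lambda$ be a $G$-stable lattice in any non-trivial representation. Then there is a dominant coweight $\lambda$ such that the orbit closure of the reduced lattice scheme attached to $\pi^{\lambda}\Lambda$ is not a Demazure resolution of $\mathcal{S}(\lambda)$, even after perfection.
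\end{thm}

The variety $X$ depends on choices, and we do not claim that it lifts to $\O$. We have not proved theorem \ref{thmC} in equal characteristic.
\smallskip

Moduli of subgroups of $W^{n}$ were first considered by Haboush \cite{Ha}. Nitz \cite{Ni} proved the representability of such a moduli problem and constructed the representing scheme in some cases. The perfect schemes $\Sigma(r)$ are due to Zhu \cite{Zh} and Bhatt and Scholze \cite{BS}. Cass and Louren\c{c}o \cite{CL} obtain finite type models of Demazure varieties for general $G$ by twisting the successive factors with large powers of Frobenius. What theorem \ref{thmB} adds to this is a realization inside the Hilbert scheme. For $\O=\Z_{p}$, the bijection on $k$-valued points in theorem \ref{thmA}(2) could also be extracted from Schoeller's Dieudonn\'e theory for graded Hopf algebras \cite{Sc}.

From \cite{K1} we take the plan of building an ideal degree by degree, and the use of torus degenerations. In place of additive polynomials on $W^{n}$ we use linear forms on the subgroup already constructed. Their number can be computed over $K$, where $W$ is a product of lines, and at the torus fixed points over $k$. The two answers agree, and this gives all the flatness that we need.
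\smallskip

Section \ref{secWitt} recalls Witt vectors and Demazure varieties, and section \ref{secLattice} defines strict lattice schemes. Section \ref{secForms} contains the two computations just mentioned. Theorem \ref{thmA} is proved in section \ref{secStructure}, apart from (4), which is lemma \ref{lemAuto}. Theorems \ref{thmB} and \ref{thmC} are proved in section \ref{secGroups}.

\section{Witt vectors and Demazure varieties}\label{secWitt}

\subsection{Ramified Witt vectors}
The following facts can be found in \cite[\S1.2]{FF}. For an $\O$-algebra $R$, the set $W(R)=R^{\mathbb{N}}$ has a unique functorial $\O$-algebra structure for which the ghost components
$$
w_{j}(x)=x_{0}^{q^{j}}+\pi x_{1}^{q^{j-1}}+\dotsb+\pi^{j}x_{j}
$$
are homomorphisms to $R$. Over $K$ they identify $W$ with a product of affine lines. We have the Teichm\"uller map $c\mapsto[c]$ and the $\O$-linear operators $F$ and $V$, with
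$$
x=\sum_{j}V^{j}[x_{j}],\qquad [c]x=(c^{q^{j}}x_{j})_{j},\qquad FV=\pi,\qquad V(F(x)y)=xV(y).
$$
If $\pi R=0$, then $F(x)=(x_{j}^{q})_{j}$ and $VF=\pi$. If moreover $R$ is perfect, then $W(R)$ is $\pi$-adically complete and $\pi$-torsion free, and $W(R)/\pi=R$. We put $W_{N}=W/V^{N}W$.

For $\O=\Z_{p}$ these are the usual Witt vectors. For $\O=\F_{p}[[z]]$ the addition is componentwise, and modulo $z$ the product has components $\sum_{a+b=j}x_{a}^{p^{b}}y_{b}^{p^{a}}$. This is the ring studied in \cite{K1}.

\subsection{Varieties of lattice chains}
For a perfect $\F_{q}$-algebra $R$ let $\Sigma(r)(R)$ be the set of chains of finite projective $W(R)$-modules
$$
W(R)^{n}=L_{0}\supset L_{1}\supset\dotsb\supset L_{N}
$$
such that $\pi L_{j-1}\subset L_{j}$ and $L_{j-1}/L_{j}$ is locally free of rank $r_{j}$ over $R$. Given $L_{j}$, the choice of $L_{j+1}$ is the choice of a locally free quotient of $L_{j}/\pi L_{j}$ of rank $r_{j+1}$. Indeed, a splitting of such a quotient lifts to a decomposition $L_{j}=L'\oplus L''$, and then $L_{j+1}=\pi L'\oplus L''$ is projective and compatible with base change. So $\Sigma(r)$ is a perfect scheme, see \cite[\S1.3]{Zh}. In equal characteristic it is the perfection of the usual Demazure variety of lattice chains.

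The Schubert cell $\mathcal{C}(\nu)$ consists of the lattices with elementary divisors $\pi^{\nu_{1}},\dotsc,\pi^{\nu_{n}}$, and $\mathcal{S}(\nu)$ is its closure. For $r=\lambda'$, that is $r_{j}=\#\{i\mid\lambda_{i}\geq j\}$, the map $L_{\bullet}\mapsto L_{N}$ is the Demazure resolution of $\mathcal{S}(\lambda)$ considered in \cite{K1}.

\section{Strict lattice schemes}\label{secLattice}

Let $A=\O[x_{i,j}]$ be the coordinate ring of $W^{n}$, graded by $\deg x_{i,j}=q^{j}$, and let $A^{+}$ be the ideal of elements of positive degree. Each $A_{d}$ is finite free. The grading corresponds to the action of Teichm\"uller representatives. Hence the comultiplication $\Delta$ and the comorphism $\pi^{\#}$ of multiplication by $\pi$ are graded.

\begin{defn}\label{defStrict}
A closed subscheme $H\subset W^{n}_{R}$ is \emph{admissible} if its ideal $I$ is homogeneous and each $(A_{R}/I)_{d}$ is locally free of constant rank. It has \emph{type} $r$ if the generating series of these ranks is $h_{r}$. A \emph{strict lattice scheme} is an admissible subgroup scheme such that
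\begin{equation}\label{eqStrict}
\pi^{\#}f-\pi f\in A^{+}I\qquad\text{for all }f\in I.
\end{equation}
We let $\M(r)(R)$ be the set of strict lattice schemes of type $r$ in $W^{n}_{R}$.
\end{defn}

Condition \eqref{eqStrict} says that $H$ is stable under $\pi$, and that $\pi$ acts on $I/A^{+}I$ as a scalar. The name comes from Faltings' strict modules \cite{Fa}, and for $\O=\F_{p}[[z]]$ the condition is essentially the one imposed in \cite[\S6.1]{K1}. It is preserved by base change and by the action of $\Gl_{n}(W(R))$. We will see that a point of $\M(r)$ is stable under all of $W$.

\begin{lem}\label{lemAuto}
If $\pi=p$, every admissible subgroup scheme is strict. If $p\in\pi^{2}\O$, there is an admissible $W$-submodule scheme of $W_{k}^{4}$ of type $(2,2)$ which is not strict.
\end{lem}

\begin{proof}
Let $m^{\#}$ be the comorphism of multiplication by an integer $m\geq0$. It preserves $I$ and $A^{+}$. For homogeneous $f\in I$ we have
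$$
\Delta f-f\otimes1-1\otimes f\in I\otimes A^{+}+A^{+}\otimes I .
$$
Hence $(m+1)^{\#}f\equiv m^{\#}f+f$ modulo $A^{+}I$, and so $p^{\#}f\equiv pf$.

If $p\in\pi^{2}\O$, then over $k$ the addition in $W_{2}$ is componentwise, and the product is $(x_{0}y_{0},\,x_{0}^{q}y_{1}+x_{1}y_{0}^{q})$. So the example at the end of \cite{K1} applies. The ideal $I=(x_{1,0},x_{2,0},x_{3,0}^{q},x_{3,1})$ defines a submodule scheme of type $(2,2)$, but $\pi^{\#}x_{3,1}=x_{3,0}^{q}\notin A^{+}I$.
\end{proof}

\section{Linear forms and flatness}\label{secForms}

Let $H$ be an admissible subgroup scheme which is stable under $\pi$, with graded coordinate ring $B$.

\begin{defn}
A \emph{linear form} of degree $d>0$ on $H$ is an element $f\in B_{d}$ with $f(x+y)=f(x)+f(y)$ and $f(\pi x)=\pi f(x)$. The module $E_{d}(H)$ of these forms is the kernel of
\begin{equation}\label{eqPartial}
\partial\colon B_{d}\to(B\otimes B)_{d}\oplus B_{d},\qquad f\mapsto(\Delta f-f\otimes1-1\otimes f,\ \pi^{\#}f-\pi f).
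\end{equation}
\end{defn}

Note that $\partial$ is a map of vector bundles and commutes with base change. We compute its kernel for two kinds of subgroups.

Write $w_{i,l}$ for the $l$-th ghost component of the $i$-th coordinate. Over a field containing $K$, call $H$ \emph{ghost-linear of level $j$} if its ideal is generated by subspaces $U_{l}\subset\langle w_{1,l-1},\dotsc,w_{n,l-1}\rangle$ for $l=1,\dotsc,j$. Its type is then $(\dim U_{1},\dotsc,\dim U_{j})$.

\begin{lem}\label{lemGhost}
Let $H$ be ghost-linear of level $j$. Then $E_{q^{j}}(H)$ has the basis $w_{1,j},\dotsc,w_{n,j}$, and $E_{d}(H)=0$ if $d$ is not a power of $q$.
\end{lem}

\begin{proof}
In ghost coordinates $H$ is a linear space on which $\pi$ acts as a homothety. The powers of $\pi$ are distinct, so $f(\pi x)=\pi f(x)$ holds exactly when $f$ is a linear combination of ghost coordinates.
\end{proof}

Over $k$, call a $\pi$-stable subgroup scheme of $W_{k}$ \emph{monomial of level $j$} if its ideal has the form
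\begin{equation}\label{eqMonomial}
(x_{0}^{e_{0}},\dotsc,x_{m-1}^{e_{m-1}}),\qquad 0\leq m\leq j,\quad 1\leq e_{l}\leq q^{j-m}.
\end{equation}
Call $H\subset W_{k}^{n}$ monomial of level $j$ if it is a product of $n$ such subgroups, and write $m_{i}$ for the value of $m$ in the $i$-th factor.

\begin{lem}\label{lemMonomial}
Let $H$ be monomial of level $j$. Then $E_{q^{j}}(H)$ has the basis $f_{i}=x_{i,m_{i}}^{q^{j-m_{i}}}$, $i=1,\dotsc,n$. If $d>q^{j-1}$ is not a power of $p$, then $E_{d}(H)=0$.
\end{lem}

\begin{proof}
A linear form on a product is a sum of linear forms on the factors, so we may assume $n=1$. Let $f\in E_{d}(H)$ with $d>q^{j-1}$. As $\pi=0$ in $k$, the form $f$ kills $\pi V^{m}W(k)=V^{m+1}W(k)$. So it vanishes on the reduced subscheme $V^{m+1}W$.

Any point $x$ of $H$, with values in any $k$-algebra, is the sum of the points $V^{l}[x_{l}]$ for $l\leq m$ and a point of $V^{m+1}W$. By \eqref{eqMonomial} all these summands lie in $H$. Therefore
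$$
f(x)=\sum_{l\leq m}f(V^{l}[x_{l}])=\sum_{l\leq m}c_{l}\,x_{l}^{d/q^{l}},\qquad c_{l}\in k,
$$
where terms with non-integral exponent are absent. For $l<m$ we have $d/q^{l}>q^{j-m}\geq e_{l}$, so only the term $l=m$ survives. On $V^{m}W$ the coordinate $x_{m}$ is a surjective homomorphism to $\Ga$. Hence $c_{m}=0$ unless $d/q^{m}$ is a power of $p$.

Finally, $F^{j-m}$ maps $H$ into $V^{m}W$, by \eqref{eqMonomial}. Its composite with the coordinate $x_{m}$ is $x_{m}^{q^{j-m}}$. This function is therefore additive and kills $\pi H$.
\end{proof}

Let $T=\mathbb{G}_{m}^{n}$ act on $W^{n}$ by diagonal matrices of Teichm\"uller representatives. The next lemma lets us combine the two computations.

\begin{lem}\label{lemSemi}
Let $D$ be a smooth projective $\O$-scheme with an action of $T$, and let $\mathcal{N}$ be a $T$-equivariant coherent sheaf on $D$. If the fibers of $\mathcal{N}$ have dimension $\rho$ at all points of $D_{K}$ and at all $T$-fixed points of $D(k)$, then $\mathcal{N}$ is locally free of rank $\rho$.
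\end{lem}

\begin{proof}
The locus where the fiber dimension exceeds $\rho$ is closed and $T$-stable. If it were non-empty, it would meet the special fiber by properness, and would contain a fixed point by Borel's theorem. So it is empty. As $D_{K}$ is dense, the fiber dimension is at least $\rho$ everywhere. Thus it is constant, and $D$ is reduced.
\end{proof}

\section{The structure of $\M(r)$}\label{secStructure}

\subsection{A tower of Grassmann bundles}
We first construct a family of lattice schemes, and then show that it is universal.

\begin{prop}\label{propTower}
For $j=0,\dotsc,N$ there are a smooth projective $\O$-scheme $D_{j}$ with an action of $T$, and a $T$-invariant strict lattice scheme $H_{j}$ of type $(r_{1},\dotsc,r_{j})$ over $D_{j}$, with the following properties.
\begin{enumerate}
\item[(a)] The ideal $I_{j}$ of $H_{j}$ is generated in degrees $\leq q^{j-1}$.
\item[(b)] We have $D_{j,K}=\prod_{l\leq j}\Grass(r_{l},n)$, and the fiber of $H_{j}$ at $(U_{1},\dotsc,U_{j})$ is the corresponding ghost-linear subgroup.
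\item[(c)] The fiber of $H_{j}$ at a $T$-fixed point of $D_{j}(k)$ is monomial of level $j$.
\item[(d)] The sheaf $\E_{j}=E_{q^{j}}(H_{j})$ is a subbundle of rank $n$ whose formation commutes with base change. If $d>q^{j-1}$ is not a power of $p$, then $E_{d}$ vanishes for every base change of $H_{j}$.
\item[(e)] For $j<N$, the scheme $D_{j+1}$ is the Grassmann bundle of rank $r_{j+1}$ subbundles $U\subset\E_{j}$, and $H_{j+1}\subset H_{j}$ is the common kernel of the forms in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D_{0}=\Spec\O$ and $H_{0}=W^{n}$. Suppose that $D_{j}$ and $H_{j}$ are constructed and satisfy (a), (b) and (c).

For $d$ as in (d), including $d=q^{j}$, consider the cokernel of the map \eqref{eqPartial} on $D_{j}$. Its fiber dimension at a point $y$ differs from $\dim E_{d}(H_{j,y})$ by a constant. By lemmas \ref{lemGhost}, \ref{lemMonomial} and \ref{lemSemi} the cokernel is locally free. So the kernel is a subbundle and commutes with base change, which proves (d).

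Define $D_{j+1}$ and $H_{j+1}$ by (e). Then $H_{j+1}$ is a $T$-invariant, $\pi$-stable subgroup scheme and satisfies (a). It satisfies (b) by lemma \ref{lemGhost}. A fixed point of $D_{j+1}(k)$ consists of a fixed point $y\in D_{j}(k)$ and a $T$-stable subspace $U$ of the fiber of $\E_{j}$. The forms $f_{i}$ of lemma \ref{lemMonomial} have pairwise distinct $T$-weights, so $U$ is spanned by $r_{j+1}$ of them. Adding $f_{i}$ to the ideal \eqref{eqMonomial} replaces $m_{i}$ by $m_{i}+1$ and gives a monomial subgroup of level $j+1$. The other factors are also monomial of level $j+1$. This proves (c).

The $f_{i}$ are powers of distinct variables which do not occur in the generators of the ideal of $H_{j,y}$. So at a fixed point the Hilbert series of $H_{j+1}$ is that of $H_{j}$ times $(1-t^{q^{j}})^{r_{j+1}}$. The same holds on the generic fiber. Lemma \ref{lemSemi}, applied to each graded piece of the coordinate ring, shows that $H_{j+1}$ is admissible of the right type.

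It is enough to check \eqref{eqStrict} on generators of $I_{j+1}$. For elements of $I_{j}$ it holds by induction. If $f$ is a homogeneous lift of a section of $U$, then $\pi^{\#}f-\pi f$ lies in the degree $q^{j}$ part of $I_{j}$. By (a) this part is contained in $A^{+}I_{j}$.
\end{proof}

\begin{thm}\label{thmRep}
The pair $(D_{N},H_{N})$ represents $\M(r)$.
\end{thm}

\begin{proof}
Let $H\in\M(r)(R)$ have ideal $I$. We show by induction on $j$ that there is a unique point $y_{j}\in D_{j}(R)$ such that $J=y_{j}^{*}I_{j}$ is the ideal generated by the elements of $I$ of degree $\leq q^{j-1}$. This is clear for $j=0$. Suppose that $y_{j}$ is given and $j<N$.

By \eqref{eqHilb}, the Hilbert functions of $A_{R}/J$ and $A_{R}/I$ agree in degrees $<q^{j}$. A surjection between locally free modules of the same rank is bijective, so $I$ and $J$ agree in these degrees. For $d=q^{j}$, the module
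$$
U=I_{d}/J_{d}=\ker\bigl((A_{R}/J)_{d}\to(A_{R}/I)_{d}\bigr)
$$
is a direct summand of $(A_{R}/J)_{d}$ of rank $r_{j+1}$. (Here and below the subscript $d$ denotes the degree $d$ part.)

We claim that $U$ consists of linear forms on $y_{j}^{*}H_{j}$. Let $f\in I_{d}$. The element $\Delta f-f\otimes1-1\otimes f$ has components in bidegrees $(e,d-e)$ with $0<e<d$. These vanish modulo $I$ in both factors, because $H$ is a subgroup. Hence they vanish modulo $J$. By strictness $\pi^{\#}f-\pi f$ lies in $(A^{+}I)_{d}\subset J_{d}$. This proves the claim.

By proposition \ref{propTower}(d), $U$ is thus a direct summand of $y_{j}^{*}\E_{j}$. It defines $y_{j+1}$, which is clearly unique. For $j=N$ the ideals $J\subset I$ have the same Hilbert function, so they are equal. Conversely, by (a) and (e), a point of $D_{N}(R)$ is recovered from its ideal by this procedure.
\end{proof}

This proves theorem \ref{thmA}(1). From now on we write $\M_{j}=\M(r_{1},\dotsc,r_{j})$ for $D_{j}$.

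\begin{cor}\label{corHilb}
\begin{enumerate}
\item Every point of $\M(r)$ is a $W$-submodule scheme of $W^{n}$, and is the preimage of a subscheme of $W_{N}^{n}$. In this way $\M(r)$ is a closed subscheme of the multigraded Hilbert scheme of $W_{N}^{n}$.
\item If $\O=\Z_{p}$, then every admissible subgroup scheme of $W^{n}$ with finitely generated ideal is a point of some $\M(r)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In each degree, $W$-stability of $H_{N}$ is the vanishing of a map between locally free sheaves on $D_{N}$. It holds on the generic fiber by (b), hence everywhere. By (a) the generators of $I_{N}$ involve only variables $x_{i,j}$ with $j<N$. The resulting map to the Hilbert scheme is a proper monomorphism.

(2) Strictness holds by lemma \ref{lemAuto}. In the proof of theorem \ref{thmRep}, the type was used to fix the rank of $U$ and to get $I_{d}=J_{d}$ for $q^{j-1}<d<q^{j}$. If $q=p$, this equality follows by induction on $d$ instead: the same argument shows that $I_{d}/J_{d}$ consists of linear forms, and there are none by (d). We then define $r_{j+1}$ as the rank of $U$. The process stops because $I$ is finitely generated.
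\end{proof}

\subsection{Comparison with lattice chains}

For a perfect $\F_{q}$-algebra $R$ and $y\in\M(r)(R)$, let $L_{j}=H_{j,y}(R)\subset W(R)^{n}$. So $L_{j}$ is the set of $R$-valued solutions of the equations of degree $\leq q^{j-1}$.

\begin{thm}\label{thmDem}
The map $y\mapsto(L_{0},\dotsc,L_{N})$ is an isomorphism $\M(r)_{\F_{q}}^{\perf}\to\Sigma(r)$, equivariant for $\Gl_{n}(W)$.
\end{thm}

\begin{proof}
Equivariance is clear. Assume the theorem for $(r_{1},\dotsc,r_{j})$. In particular the modules $L_{j}/\pi L_{j}$ form a vector bundle of rank $n$ on $\M_{j,\F_{q}}^{\perf}$. For $y\in\M_{j}(R)$ consider the evaluation pairing
$$
y^{*}\E_{j}\times L_{j}\to R,\qquad (f,x)\mapsto f(x).
$$
It is $R$-linear in $f$ and additive in $x$. It kills $\pi L_{j}$, and $f([c]x)=c^{q^{j}}f(x)$. So it defines a $T$-equivariant map of vector bundles
\begin{equation}\label{eqPairing}
F^{j*}(L_{j}/\pi L_{j})\to\E_{j}^{\vee}.
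\end{equation}
At a $T$-fixed point over $k$, the lattice $L_{j}$ has the basis $V^{m_{i}}(1)e_{i}$, which is dual to the basis $f_{i}$ of lemma \ref{lemMonomial}. The locus where \eqref{eqPairing} is not invertible is closed and $T$-stable, so it is empty by Borel's theorem.

Since $F$ is an automorphism of $R$, it follows that subbundles $U\subset y^{*}\E_{j}$ of rank $r_{j+1}$ correspond bijectively and functorially to locally free quotients of $L_{j}/\pi L_{j}$ of that rank. The kernel of the map from $L_{j}$ to the quotient consists of the $x$ which are killed by $U$. This is $H_{j+1}(R)$.
\end{proof}

This is theorem \ref{thmA}(2). In equal characteristic, composing with a power of Frobenius gives a universal homeomorphism onto the finite type Demazure variety, as in \cite{K1}.

\begin{ex}
Let $n=2$ and $r=(1,1)$, with Witt coordinates $x$ and $y$. Then $\M_{1}=\mathbb{P}^{1}$. On the chart where $H_{1}$ is given by $x_{0}=ay_{0}$, the bundle $\E_{1}$ has the basis
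$$
f=w_{1}(y)=y_{0}^{q}+\pi y_{1},\qquad g=\pi^{-1}\bigl(w_{1}(x)-a^{q}w_{1}(y)\bigr)=x_{1}-a^{q}y_{1}.
$$
The corresponding basis on the other chart is $a^{q}f+\pi g$, $-a^{-q}g$. So $\E_{1}$ is trivial over $K$, and modulo $\pi$ it is a sum of line bundles of degrees $q$ and $-q$. Thus $\M(1,1)$ is a degeneration of $\mathbb{P}^{1}\times\mathbb{P}^{1}$ to the Hirzebruch surface of degree $2q$. For $q=p$ this surface is the one computed in \cite{K1}. Its negative section parametrizes the non-reduced ideals $(x_{0}-ay_{0},\,y_{0}^{q})$.
\end{ex}

\subsection{The infinitesimal structure}
Let $H\in\M(r)(k)$. We view $H$ inside $W_{N}^{n}$, and let $\mult(H)$ be the length of its local ring at the generic point. This is the order of the finite group scheme $H/H_{\mathrm{red}}$.

\begin{prop}\label{propMult}
If the lattice $H(k)$ lies in $\mathcal{C}(\nu)$, then
$$
\log_{q}\mult(H)=\sum_{j}(j-1)r_{j}-\sum_{i}\binom{\nu_{i}}{2}.
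$$
Moreover $H$ is reduced if and only if $r=\nu'$, up to trailing zeros, and then $H$ lies in the $\Sl_{n}(W(k))$-orbit of $H(\nu)$.
\end{prop}

\begin{proof}
By the elementary divisor theorem, $H(k)=g\cdot H(\nu)(k)$ for some $g\in\Sl_{n}(W(k))$. Hence $H_{\mathrm{red}}=gH(\nu)$, which has type $\nu'$. So $H$ is reduced if and only if $h_{r}=h_{\nu'}$.

The coordinate ring of $H$ has a finite graded filtration whose quotients are shifted copies of the coordinate ring of $H_{\mathrm{red}}$, occurring $\mult(H)$ times, and modules of smaller dimension. So $\mult(H)$ is the limit for $t\to1$ of
$$
h_{r}(t)/h_{\nu'}(t)=\prod_{j}(1-t^{q^{j-1}})^{r_{j}-\nu'_{j}}.
$$
Both $\sum r_{j}$ and $\sum\nu_{j}'$ are the colength of $H(k)$. So the limit is $q^{\sum(j-1)(r_{j}-\nu_{j}')}$. Finally $\sum_{j}(j-1)\nu'_{j}=\sum_{i}\binom{\nu_{i}}{2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}(3)]
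The scheme $H(\lambda)$ is strict, as $\pi^{\#}x_{i,0}=0$ and $\pi^{\#}x_{i,j}=x_{i,j-1}^{q}$ over $k$. So it is a point of $\M(\lambda')$. By proposition \ref{propMult}, its orbit is the set of reduced members of $\M(\lambda')(k)$, and this is the preimage of $\mathcal{C}(\lambda)$. All members have the same dimension, and a group scheme over $k$ is reduced if and only if its tangent space at the origin has that dimension. So the orbit is open. As $\M(\lambda')_{k}$ is smooth, irreducible and closed in the Hilbert scheme, it equals $\D(\lambda)$. For $r=\lambda'$ the exponent in proposition \ref{propMult} is $\sum\binom{\lambda_{i}}{2}-\sum\binom{\nu_{i}}{2}=(\lVert\lambda\rVert^{2}-\lVert\nu\rVert^{2})/2$.
\end{proof}

\begin{rem}\label{remChain}
If $H$ is reduced and $L=H(k)$, then its chain is $L_{j}=L+\pi^{j}L_{0}$. This is clear for $H(\nu)$, and follows in general by equivariance.
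\end{rem}

\section{Other reductive groups}\label{secGroups}

From now on $k=\bar{\F}_{q}$. We put $\breve{K}=W(k)[1/\pi]$, and $\bL=\Lambda\otimes_{\O}W(k)$ for an $\O$-lattice $\Lambda$. Let $G$ be a connected reductive group over $K$.

\subsection{Demazure varieties}
A point $v$ of the Bruhat--Tits building of $G$ over $K$ has a parahoric group scheme $\cP_{v}$, which is smooth and affine over $\O$. Put $P_{v}=\cP_{v}(W(k))$. By smoothness, a lattice $\Lambda$ in a representation of $G$ is stable under $\cP_{v}$ if and only if $\bL$ is stable under $P_{v}$. If $v$ and $v'$ lie in the closure of one facet, then $P_{v}\cap P_{v'}$ is parahoric, and it is the preimage of $Q(k)$ for a smooth parabolic subgroup $Q$ of the special fiber of $\cP_{v}$ \cite[4.6.33, 5.1.32]{BT}. The perfect affine flag variety $\mathcal{F}_{v}$, with $k$-valued points $G(\breve{K})/P_{v}$, is an increasing union of perfections of projective varieties, see \cite[\S9]{BS} and \cite{Ri}.

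\begin{defn}
A \emph{gallery} is a sequence of points $v_{0},\dotsc,v_{m}$ of the building such that any two consecutive ones lie in the closure of one facet. Writing $P_{i}=P_{v_{i}}$, its \emph{Demazure variety} is the perfect scheme
$$
\Sigma=P_{0}\times^{P_{0}\cap P_{1}}P_{1}\times^{P_{1}\cap P_{2}}\dotsb\times^{P_{m-2}\cap P_{m-1}}P_{m-1}/(P_{m-1}\cap P_{m}).
$$
It is a closed subvariety of $\prod_{i\geq1}\mathcal{F}_{v_{i}}$ via $[g_{0},\dotsc,g_{m-1}]\mapsto(g_{0}\dotsm g_{i-1}P_{i})_{i}$, and it has the base point $\xi=[1,\dotsc,1]$. We call $\Sigma$ a \emph{Demazure resolution} if it maps birationally onto the closure of the cell $P_{0}P_{m}/P_{m}$ in $\mathcal{F}_{v_{m}}$.
\end{defn}

A Demazure resolution is an isomorphism over the cell, by equivariance. So the $P_{0}$-orbit of $\xi$ is dense, and its stabilizer is $P_{0}\cap P_{m}$. The Bott--Samelson resolutions attached to reduced words are examples.

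If $G$ is split, we fix a split model over $\O$ with a maximal torus and a Borel subgroup. We identify the standard apartment with the space of real coweights, so that $P_{0}=G(W(k))$ and $P_{\lambda}=\pi^{\lambda}P_{0}\pi^{-\lambda}$ for a coweight $\lambda$. Then $gP_{\lambda}\mapsto g\pi^{\lambda}P_{0}$ identifies $\mathcal{F}_{\lambda}$ with the affine Grassmannian. By a Demazure resolution of $\mathcal{S}(\lambda)$, for dominant $\lambda$, we mean one given by a gallery from $0$ to $\lambda$ in the standard apartment. Minimal galleries give such resolutions, cf.\ \cite{GL}.

\subsection{Smooth models inside the Hilbert scheme}
Fix a gallery. Let $\cP_{i}=\cP_{v_{i}}$, and let $Q_{i}\subset\cP_{i,\F_{q}}$ be the parabolic subgroup corresponding to $P_{i}\cap P_{i+1}$.

\begin{lem}\label{lemChain}
There are a faithful representation $\V$ of $G$, lattices $\Lambda_{0}\supset\dotsb\supset\Lambda_{N}$ in $\V$ with $\pi\Lambda_{j}\subset\Lambda_{j+1}$, and indices $0=a_{0}<\dotsb<a_{m}=N$, such that
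\begin{enumerate}
\item $\bL_{a_{i}}$ is stable under $P_{i}$;
\item $\bL_{j}$ is stable under $P_{i}\cap P_{i+1}$ for $a_{i}\leq j\leq a_{i+1}$;
\item $Q_{i}$ is the scheme-theoretic stabilizer of $\Lambda_{a_{i}+1}/\pi\Lambda_{a_{i}}$ in $\cP_{i,\F_{q}}$.
\end{enumerate}
Up to a power of $\pi$, we may take for $\Lambda_{N}$ any $\cP_{m}$-stable lattice in $\V$.
\end{lem}

\begin{proof}
Every finite subset of a $\cP_{i}$-module lies in a submodule which is finitely generated over $\O$ \cite[\S1.5]{Se}. In particular every representation of $G$ contains a $\cP_{i}$-stable lattice. For $i<m$ choose a finitely generated submodule $M_{i}$ of the regular representation $\O[\cP_{i}]$ whose image in $\F_{q}[\cP_{i}]$ contains generators of the ideal of $Q_{i}$. Let $M_{i}^{+}\subset M_{i}$ be the preimage of this ideal. By Chevalley's argument \cite[proof of Theorem 4.27]{Mi}, $Q_{i}$ is the scheme-theoretic stabilizer of $M_{i}^{+}/\pi M_{i}$.

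Let $\V$ be the sum of the $M_{i}\otimes K$ and a faithful representation. Adding to $M_{i}$ and $M_{i}^{+}$ one and the same $\cP_{i}$-stable lattice in the other summands, we get lattices $\Lambda^{i}\supset\Lambda^{i}_{+}$ in $\V$. Let $\Lambda^{m}$ be any $\cP_{m}$-stable lattice. Rescale successively so that $\Lambda^{i+1}\subset\Lambda^{i}_{+}$. Now go from $\Lambda^{i}$ to $\Lambda^{i+1}$ through the lattices $\Lambda^{i+1}+\pi^{l}\Lambda^{i}_{+}$, for $l=0,1,2,\dotsc$.
\end{proof}

Let $n=\dim\V$, let $r_{j}$ be the length of $\Lambda_{j-1}/\Lambda_{j}$, and identify $\Lambda_{0}$ with $\O^{n}$. Let $\Sigma_{i}$ be the Demazure variety of $(v_{0},\dotsc,v_{i})$. By (1) and (2), the rule
$$
[g_{0},\dotsc,g_{i-1}]\mapsto(L_{j}),\qquad L_{j}=g_{0}\dotsm g_{l}\,\bL_{j}\quad\text{for }a_{l}\leq j\leq a_{l+1},
$$
defines a $P_{0}$-equivariant morphism $\Sigma_{i}\to\Sigma(r_{1},\dotsc,r_{a_{i}})_{k}$. By (3) it is injective on $k$-valued points. Using theorem \ref{thmDem}, let $X_{i}\subset\M_{a_{i},k}$ be its image, with the reduced structure. A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma 3.8]{BS}, so
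$$
X_{i}^{\perf}\simeq\Sigma_{i}.
$$

\begin{prop}\label{propSmooth}
The map $X_{i+1}\to X_{i}$ is, \'etale locally on $X_{i}$, a product with the flag variety $Y_{i}=\cP_{i,k}/Q_{i,k}$. In particular all $X_{i}$ are smooth.
\end{prop}

For the proof we use the divided Frobenius from the theory of displays \cite{Zi,BP}. For a lattice $\Lambda$ let $W(\Lambda)$ be the group scheme $W_{k}\otimes_{\O}\Lambda$. Let $W(\Lambda_{j},\Lambda_{j+1})\subset W(\Lambda_{j})$ consist of the points whose reduction modulo $V$ lies in the subspace $\Lambda_{j+1}/\pi\Lambda_{j}$. Put $s=r_{j+1}$, and choose a basis $e_{1},\dotsc,e_{n}$ of $\Lambda_{j}$ such that $\pi e_{1},\dotsc,\pi e_{s},e_{s+1},\dotsc,e_{n}$ is a basis of $\Lambda_{j+1}$. Then $W(\Lambda_{j},\Lambda_{j+1})=(VW)^{s}\times W^{n-s}$. Applying $V^{-1}$ to the first $s$ coordinates and $F$ to the others gives an $\O$-linear homomorphism
$$
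\delta\colon W(\Lambda_{j},\Lambda_{j+1})\to W(\Lambda_{j+1}),\qquad\delta([c]x)=[c^{q}]\delta(x).
$$
On $k$-valued points it is the Frobenius $F$ of $\bL_{j+1}$.

Let $S$ be a reduced affine $k$-scheme of finite type and $H\in\M_{j}(S)$. By a \emph{frame} on $H$ we mean an $\O$-linear homomorphism $\psi\colon H\to W(\Lambda_{j})_{S}$ with $\psi([c]x)=[c^{q^{j}}]\psi(x)$, such that for every $y\in S(k)$ there is $g_{y}\in G(\breve{K})$ with
$$
H_{y}(k)=g_{y}\bL_{j}\qquad\text{and}\qquad\psi_{y}=F^{j}\circ g_{y}^{-1}\ \text{ on }H_{y}(k).
$$
Frames have the following three properties.
\begin{enumerate}
\item[(F1)] The $n$ coordinates of $\psi$ modulo $V$ are linear forms of degree $q^{j}$. They are independent at each $y$, since $\psi_{y}$ is surjective on $k$-valued points. So they form a basis of $\E_{j}$. This identifies $\M_{j+1}\times_{\M_{j}}S$ with the product of $S$ and the Grassmannian of subspaces $Z\subset\Lambda_{j}\otimes k$ of codimension $r_{j+1}$. The subgroup attached to $Z$ is the preimage of $Z$ under $\psi$ modulo $V$.
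\item[(F2)] The constant subspace $Z=(\Lambda_{j+1}/\pi\Lambda_{j})\otimes k$ gives the point $\psi^{-1}W(\Lambda_{j},\Lambda_{j+1})$ of $\M_{j+1}(S)$. On it $\delta\circ\psi$ is a frame, with the same elements $g_{y}$.
\item[(F3)] If $j=a_{i}$ and $h\in\cP_{i}(W(S))$, then $h^{-1}\circ\psi$ is a frame on $H$, with $g_{y}$ replaced by $g_{y}F^{-j}(h_{y})$.
\end{enumerate}

\begin{proof}[Proof of the proposition]
We show at the same time, by induction on $i$, that \'etale locally on $X_{i}$ the universal lattice scheme has a frame with $g_{y}\in g_{0}\dotsm g_{i-1}P_{i}$ at each point $y=[g_{0},\dotsc,g_{i-1}]$. For $i=0$ we take the identity.

Let $S\to X_{i}$ be \'etale and affine with such a frame $\psi$, and put $j=a_{i}$. Let $X'$ be the image of $X_{i+1}$ in $\M_{j+1,k}$, with the reduced structure. By lemma \ref{lemChain}(3), the map $X_{i+1}\to X'$ is bijective on $k$-valued points, and $Y_{i}$ embeds in the Grassmannian of (F1) as the orbit of $\Lambda_{j+1}/\pi\Lambda_{j}$. The points of $X'$ over $y\in S(k)$ are the lattices $g_{y}g\bL_{j+1}$ with $g\in P_{i}$. As $F$ preserves $P_{i}$ and $\bL_{j+1}$, under (F1) these are the points of $Y_{i}$. So $X'\times_{X_{i}}S$ and $S\times Y_{i}$ have the same $k$-valued points. Both are reduced, so they are equal.

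Since $Q_{i}$ is smooth, $Y_{i}$ is covered by \'etale affine schemes $Y'$ over which $\cP_{i,k}\to Y_{i}$ has a section. The section lifts to some $h\in\cP_{i}(W(Y'))$, because $\cP_{i}$ is smooth and the maps $W_{l+1}(Y')\to W_{l}(Y')$ are square-zero extensions for $l\geq1$. On $S'=S\times Y'$ use the frame $h^{-1}\circ\psi$ of (F3), and write $g'_{y}$ for its group elements. For this frame the tautological point of $\M_{j+1}(S')$ is the constant subspace of (F2).

Applying (F2) repeatedly, we lift $S'\to X'$ to a point of $\M_{a_{i+1}}(S')$ which carries a frame, and whose lattices at $y$ are $g'_{y}\bL_{l}$ for $j\leq l\leq a_{i+1}$. As $S'$ is reduced, this point lies in $X_{i+1}$. So we have a section of $X_{i+1}\times_{X'}S'\to S'$. It is a closed immersion into a reduced scheme and is surjective on $k$-valued points, hence it is an isomorphism. Thus $X_{i+1}\simeq X'$, and the new frame has the required property.
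\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
Put $X=X_{m}$. The first assertion is proposition \ref{propSmooth}. If $\Sigma$ is a Demazure resolution, then $X$ is the closure of the $P_{0}$-orbit of the lattice scheme $H_{\xi}$ corresponding to $\xi$.

Now let $G$ be split and let $\Sigma$ resolve $\mathcal{S}(\lambda)$. In lemma \ref{lemChain} take $\Lambda_{N}=\pi^{c}\pi^{\lambda}\Lambda_{0}$ with $c\in\Z$. If $H\in X(k)$ lies over the Schubert cell of a dominant coweight $\nu\leq\lambda$, then the elementary divisors of $H(k)$ have exponents $c+\langle\chi,\nu\rangle$, where $\chi$ runs through the weights of $\V$ with multiplicity. The sum of these exponents does not depend on $H$. So proposition \ref{propMult} gives
$$
\mult(H)=\mult(H_{\xi})\cdot q^{(\lVert\lambda\rVert_{\V}^{2}-\lVert\nu\rVert_{\V}^{2})/2},\qquad\lVert\nu\rVert_{\V}^{2}=\sum_{\chi}\langle\chi,\nu\rangle^{2}.
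$$
This quadratic form is Weyl invariant, and it is positive definite because $\V$ is faithful. If $\nu\neq\lambda$, then $\nu$ lies in the convex hull of the Weyl orbit of $\lambda$ and is not a vertex. Hence $\lVert\nu\rVert_{\V}<\lVert\lambda\rVert_{\V}$.
\end{proof}

\subsection{Reduced lattice schemes outside type $A$}
Let $K$, $G$ and $\Lambda$ be as in theorem \ref{thmC}, and let $\Lambda=\bigoplus\Lambda_{\chi}$ be the weight decomposition. For dominant $\lambda$, rescale $\pi^{\lambda}\Lambda$ by a power of $\pi$ so that it lies in $\Lambda$ but not in $\pi\Lambda$. Let $H^{\lambda}$ be the corresponding reduced lattice scheme, and let $r$ be its type. (A further rescaling by $\pi$ would only shift the chain of remark \ref{remChain}.) Theorem \ref{thmC} follows from a stronger statement.

\begin{prop}
For suitable $\lambda$, no Demazure resolution $\Sigma$ of $\mathcal{S}(\lambda)$ admits a $P_{0}$-equivariant morphism $\varphi\colon\Sigma\to\M(r)_{k}^{\perf}$ with $\varphi(\xi)=H^{\lambda}$.
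\end{prop}

\begin{proof}
Let $\lambda_{0}$ be a regular dominant coweight which takes distinct values on the weights of $\Lambda$. Let $\chi$ be the weight on which it is smallest, and let $\rho$ be the rank of $\Lambda_{\chi}$. Then $\chi$ is antidominant and non-zero. So $\langle\chi,\theta^{\vee}\rangle<0$ for the highest root $\theta$, and $\langle\chi,\alpha^{\vee}\rangle<0$ for some simple root $\alpha$. Write $u_{\gamma}$ for the root subgroups and $X_{\gamma}$ for their derivatives. In characteristic zero, $X_{\theta}$ and $X_{\alpha}$ are injective on $\Lambda_{\chi}$. So there is $c\geq0$ such that, for $\gamma\in\{\alpha,\theta\}$ and all $b$, the image of $X_{\gamma}\Lambda_{\chi}$ in $\Lambda/\pi^{b}\Lambda$ has length at least $\rho(b-c)$.

Fix $b>2c$, put $\lambda=2b\lambda_{0}$, and suppose that $\Sigma$ and $\varphi$ exist. For $\eta\in\Sigma(k)$ let $L(\eta)$ be the lattice $L_{2b}$ in the chain of $\varphi(\eta)$. By remark \ref{remChain},
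\begin{equation}\label{eqBase}
L(\xi)=\bL_{\chi}+\pi^{2b}\bL .
\end{equation}
Hence every $L(\eta)$ contains $\pi^{2b}\bL$, and $L(\eta)/\pi^{2b}\bL$ has length $2b\rho$.

We need the limits of some curves in $\Sigma$. Let $v$ be a point of the standard apartment, $\gamma$ a root and $l\in\Z$. The element $u_{\gamma}(\pi^{l}[s])$, for $s\in k^{\times}$, lies in $P_{v}$ if and only if $\gamma(v)\leq l$. If $\gamma(v)>l$, the identity
$$
\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
$$
in the copy of $\Sl_{2}$ attached to $\gamma$ gives
\begin{equation}\label{eqFold}
u_{\gamma}(\pi^{l}[s])=u_{-\gamma}(\pi^{-l}[s^{-1}])\cdot n_{\gamma,l}\cdot g_{s},\qquad g_{s}\in P_{v}.
\end{equation}
All three factors come from this $\Sl_{2}$, and $n_{\gamma,l}$ is independent of $s$ and acts on the apartment as the reflection in the wall $\gamma=l$. So for $s\to\infty$ the coset $u_{\gamma}(\pi^{l}[s])P_{v}$ tends to $P_{v}$ in the first case, and to $n_{\gamma,l}P_{v}$ in the second.
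\smallskip

\emph{Case 1: $\alpha$ is orthogonal to $\theta$.} Since $\theta$ is long, the two copies of $\Sl_{2}$ commute. For $s_{1},s_{2}\in k^{\times}$ consider the curve
$$
\eta(s)=u_{\alpha}(\pi^{b}[ss_{1}])\,u_{\theta}(\pi^{b}[ss_{2}])\,\xi .
$$
Applying \eqref{eqFold} to both factors and to each point $v_{i}$ of the gallery, we see that its limit $\eta_{\infty}\in\Sigma(k)$ for $s\to\infty$ does not depend on $s_{1}$ and $s_{2}$. By \eqref{eqBase}, for $e\in\bL_{\chi}$ the lattice $L(\eta(s))$ contains $\pi^{b}e$ and
$$
[s^{-1}]e+\pi^{b}\bigl([s_{1}]X_{\alpha}e+[s_{2}]X_{\theta}e\bigr).
$$
Containment of a vector in $L(\eta)$ is a closed condition, because $H_{2b}$ is closed in $\M_{2b}\times W^{n}$. So $L(\eta_{\infty})$ contains $\pi^{b}e$ and $\pi^{b}([s_{1}]X_{\alpha}e+[s_{2}]X_{\theta}e)$ for all $s_{1},s_{2}$. It therefore contains $\pi^{b}\bL_{\chi}$, $\pi^{b}X_{\alpha}\bL_{\chi}$ and $\pi^{b}X_{\theta}\bL_{\chi}$, which lie in three different weight spaces. Hence $L(\eta_{\infty})/\pi^{2b}\bL$ has length at least $b\rho+2(b-c)\rho>2b\rho$, a contradiction.
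\smallskip

\emph{Case 2: $\alpha$ is not orthogonal to $\theta$.} Outside type $A$ there is only one such simple root, and it differs from $\theta$. So $\langle\alpha,\theta^{\vee}\rangle=1$, and $\langle\theta,\theta^{\vee}\rangle=2$ shows that $\alpha$ has coefficient $2$ in $\theta$. The stabilizer $P_{0}\cap P_{\lambda}$ of $\xi$ contains $u_{\gamma}(1)$ for all negative roots $\gamma$. So all points $v_{i}$ of the gallery are dominant, and $\theta(v_{i})\geq2\alpha(v_{i})$.

Let $\eta_{\infty}$ be the limit of $u_{\theta}(\pi^{2b}[s])\,\xi$ for $s\to\infty$. We claim that $u_{\alpha}(\pi^{b})$ fixes it. If $\theta(v_{i})\leq2b$, the $i$-th component of $\eta_{\infty}$ has stabilizer $P_{v_{i}}$, and $\alpha(v_{i})\leq b$. Otherwise it has stabilizer $P_{v}$ with $v=v_{i}-(\theta(v_{i})-2b)\theta^{\vee}$, and
$$
\alpha(v)=\alpha(v_{i})-\theta(v_{i})+2b\leq2b-\tfrac12\theta(v_{i})<b .
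$$
This proves the claim. On the other hand $u_{\theta}(\pi^{2b}[s])$ acts trivially modulo $\pi^{2b}$. So the lattice $L$ is constant along the curve, and $L(\eta_{\infty})=L(\xi)$. By equivariance $u_{\alpha}(\pi^{b})$ preserves the lattice \eqref{eqBase}. This means that $X_{\alpha}\Lambda_{\chi}\subset\pi^{b}\Lambda$, which contradicts $b>c$.
\end{proof}

\end{document}
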